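\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Simple modules for cyclotomic Hecke algebras\\
and Kleshchev multipartitions:\\
a proof by Young lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newenvironment{pf}{\noindent(Proof)\ }{\ $\blacksquare$\par\bigskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ariki's theorem that a Specht module of a
cyclotomic Hecke algebra has a non-zero quotient by its radical exactly
when its label is a Kleshchev multipartition. The proof works directly
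over any field, and uses neither quantum groups, canonical bases,
gradings nor a prior count of the simple modules.
\end{abstract}

\section{Introduction}

The Hecke algebras of type $G(m,1,n)$, introduced in \cite{AK}, contain
those of types $A$ and $B$ as the cases $m=1,2$. Two descriptions of
their simple modules appeared in the 1990s. The cellular theory of
\cite{GL}\cite{DJM} attaches to each multipartition $\lambda$ a module
$D^\lambda$ which is simple or zero. Ariki and Mathas \cite{AM} indexed
the simple modules by Kleshchev multipartitions, and conjectured that
these are the $\lambda$ with $D^\lambda\ne0$. Ariki \cite{A2} proved the
conjecture. His argument rests on \cite{AM}, on the geometric
identification of projective modules with a canonical basis \cite{A1},
and on Uglov's bar involution of higher level Fock spaces \cite{U}.

The geometry can now be avoided. Grojnowski \cite{Gro} counted the simple
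modules algebraically, though without matching them with the $D^\lambda$.
The proof of Evseev and Mathas \cite{EM}, which develops ideas of Brundan
and Kleshchev \cite{BK}, passes to quiver Hecke algebras, obtains a
triangular bar involution from graded cellular bases, and then computes
with canonical bases. See also \cite{J}\cite{Ke}. In another direction,
Losev \cite{Lo} determined the crystal of any highest weight
$\mathfrak{sl}_2$-categorification, using the theory of \cite{CR} and a
vanishing theorem for Ext groups. Induction and restriction functors for
cyclotomic $q$-Schur algebras were constructed by Wada \cite{W}.

The purpose of this paper is to deduce the theorem from the basic results
of \cite{AK} and \cite{DJM}, which are stated in Section 2. There is one
Young lattice $Y^\lambda$ for every multipartition, and it is projective
if and only if $D^\lambda\ne0$. Suppose that $\lambda$ has $k$ normal
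$i$-nodes, and induce $k$ times the Young lattice obtained by removing
them. A one-line character computation produces a summand
$Y^{\pi(\lambda)}$ with $\pi(\lambda)\trianglelefteq\lambda$. A Green
correspondence for $i$-induction shows that $\pi$ is injective. An
injective self-map of a finite poset with
$\pi(\lambda)\trianglelefteq\lambda$ is the identity, and the theorem
follows.

Several ideas are borrowed. Young modules for these algebras are due to
Mathas \cite{M1}. Our Green correspondence is modelled on \cite{Gre}, and
is proved by adapting to lattices the argument of Grojnowski and Vazirani
\cite{GV} for simple modules, which combines a Mackey formula with a
theorem of Kato \cite{Ka}; compare \cite[Proposition 5.20]{CR}. The
vectors $v_\lambda$ of Section 3 are the dual canonical basis vectors of
\cite{FK}, with the quantum parameter set to $1$. That unitriangularity
forces two perfect bases to have the same crystal was observed by Dudas,
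Varagnolo and Vasserot \cite[Section 1]{DVV}, and the argument with $\pi$
is a form of this principle. The resulting Proposition \ref{young} is the
counterpart of Losev's theorem for Young lattices. Our contribution is to
combine these ideas, one residue at a time, so that none of the general
theories is needed.

\section{Preliminaries}

Let $q,u_1,\dots,u_m$ be units of an integral domain $R$. The $R$-algebra
$\HH_n$ has generators $T_0,\dots,T_{n-1}$, subject to the braid relations
of type $B_n$ and
\[
(T_0-u_1)\cdots(T_0-u_m)=0,\qquad (T_j-q)(T_j+1)=0\quad(j\ge1).
\]
In the notation of \cite{A2}, $q=\zeta^2$, $T_0=a_1$ and
$T_j=\zeta a_{j+1}$. We put $\HH_0=R$, and $\HH_n$-modules are right
modules. The elements $L_1=T_0$, $L_{j+1}=q^{-1}T_jL_jT_j$ commute with
each other, and $L_j$ commutes with $\HH_{j-1}$. By \cite{AK}, the products
\begin{equation}\label{basis}
L_1^{a_1}\cdots L_n^{a_n}T_w\qquad(0\le a_j<m,\ w\in\mathfrak S_n)
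\end{equation}
form an $R$-basis of $\HH_n$. In particular $\HH_n$ is free over its
subalgebra $\HH_{n-1}$. For a polynomial $g$ in $L_1,\dots,L_n$ and
$1\le j<n$, we have the usual relation of the affine Hecke algebra,
\begin{equation}\label{bern}
gT_j=T_j(s_jg)+(q-1)L_{j+1}\,\partial_jg,\qquad
\partial_jg=\frac{g-s_jg}{L_{j+1}-L_j},
\end{equation}
where $s_j$ exchanges the variables $L_j$ and $L_{j+1}$.

A {\bf multipartition} of $n$ is an $m$-tuple
$\lambda=(\lambda^{(1)},\dots,\lambda^{(m)})$ of partitions of total size
$n$. We draw the diagram of $\lambda^{(c)}$ above that of
$\lambda^{(c+1)}$. The node in row $a$ and column $b$ of the $c$th diagram
has {\bf residue} $u_cq^{b-a}$. The {\bf dominance order} is defined by
$\lambda\trianglerighteq\mu$ if, for all $c$ and $a$,
\[
\sum_{l<c}|\lambda^{(l)}|+\sum_{j\le a}\lambda^{(c)}_j\ \ge\
\sum_{l<c}|\mu^{(l)}|+\sum_{j\le a}\mu^{(c)}_j .
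\]
Thus moving a node to a lower row gives a smaller multipartition.

Let $S^\lambda$ be the {\bf Specht module} of \cite[(3.28)]{DJM}. It is
$R$-free and carries a bilinear form, and both are compatible with change
of rings. Put $D^\lambda=S^\lambda/{\rm rad}\,S^\lambda$, where ${\rm rad}$
is the radical of the form. The {\bf permutation modules} are the right
ideals
\[
M^\mu=m_\mu\HH_n,\qquad
m_\mu=\sum_{w\in\mathfrak S_\mu}T_w\cdot
\prod_{c=2}^m\ \prod_{j=1}^{|\mu^{(1)}|+\dots+|\mu^{(c-1)}|}(L_j-u_c),
\]
where $\mathfrak S_\mu$ is the Young subgroup given by the rows of $\mu$,
taken from top to bottom. We quote three results; the survey \cite{M2}
covers all of them.

\begin{thm}[{\cite[Theorem 3.30]{DJM}}]\label{cell}
Over a field, the non-zero $D^\mu$ are absolutely simple, and each simple
module occurs once among them. If $D^\mu\ne0$, then $[S^\mu:D^\mu]=1$, and
$[S^\lambda:D^\mu]=0$ unless $\lambda\trianglerighteq\mu$.
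\end{thm}

\begin{thm}[{\cite[Corollary 4.15, Theorem 6.6]{DJM}}]\label{schur}
Let $\mu$ run over the multipartitions of $n$.
\begin{description}
\item[{\rm(1)}] $M^\mu$ has a filtration by Specht modules, in which
$S^\mu$ occurs once and every other factor is an $S^\lambda$ with
$\lambda\triangleright\mu$.
\item[{\rm(2)}] $\End_{\HH_n}(\bigoplus_\mu M^\mu)$ is a cellular
$R$-algebra, with cells indexed by the multipartitions of $n$.
\end{description}
\end{thm}

\begin{thm}[{\cite{AK}, \cite[Section 3]{JM}}]\label{ss}
Suppose that $R$ is a field and that $q,u_1,\dots,u_m$ are multiplicatively
independent. Then $\HH_n$ is split semisimple, and its simple modules are
the $S^\lambda$. The restriction of $S^\lambda$ to $\HH_{n-1}$ is
$\bigoplus_xS^{\lambda\setminus x}$, where $x$ runs over the removable
nodes, and $L_n$ acts on $S^{\lambda\setminus x}$ by the residue of $x$.
\end{thm}

From now on we fix a field $\Bbbk$ and parameters
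$q,u_1,\dots,u_m\in\Bbbk^\times$ with $q\ne1$. This includes the setting of
\cite{A2}, where $q\ne1$ and the $u_c$ are powers of $q$. Residues and the
modules $D^\lambda$ refer to these data. Since $D^\lambda\ne0$ just says
that a Gram matrix is non-zero, we may assume that $\Bbbk$ is algebraically
closed.

Let $i\in\Bbbk^\times$. List the addable and removable nodes of $\lambda$
of residue $i$ from top to bottom, writing $\sA$ and $\sR$ for them
respectively. Cancel adjacent pairs $\sR\sA$ repeatedly, until a word
$\sA^a\sR^k$ is left. The $k$ surviving removable nodes are the
{\bf normal $i$-nodes}, and the highest of them is the {\bf good $i$-node}.

\begin{defn}
The Kleshchev multipartitions form the smallest set which contains the
empty multipartition, and contains $\lambda$ whenever it contains
$\lambda\setminus x$ for some good node $x$ of $\lambda$.
\end{defn}

Neighbouring nodes have different residues, as $q\ne1$. Hence adding or
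removing a node of residue $i$ changes its own letter in the list, and
nothing else. When $i$ is understood, we write $\lambda^\circ$ for
$\lambda$ with all its normal $i$-nodes removed. Passing from $\lambda$ to
$\lambda^\circ$, or removing the good $i$-node $x$, leaves the cancelled
pairs as they are. Therefore $(\lambda\setminus x)^\circ=\lambda^\circ$.
Moreover, $\lambda$ is determined by $\lambda^\circ$ and $k$: one adds the
$k$ lowest uncancelled addable nodes of residue $i$.

\section{Fock space}

Put $\OO=\Bbbk[[t]]$, with fraction field $K$. Lift $q,u_1,\dots,u_m$ to
polynomials $\hat q,\hat u_1,\dots,\hat u_m$ of degree one in $t$, no two
of them proportional. These are multiplicatively independent, so Theorem
\ref{ss} applies over $K$. Henceforth $\HH_n$ is the algebra over $\OO$
with these parameters. A {\bf lattice} is an $\HH_n$-module which is free
of finite rank over $\OO$. As $\OO$ is complete, the Krull--Schmidt theorem
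holds for lattices. We write $X\mid Y$ if $X$ is isomorphic to a direct
summand of $Y$.

The {\bf Fock space} $\FF$ is the $\mathbb Q$-vector space with all
multipartitions as an orthonormal basis. Let $f_i\lambda$ be the sum of the
multipartitions obtained by adding a node of residue $i$ to $\lambda$. The
adjoint operator $e_i$ removes such a node in all possible ways. The
{\bf character} of a lattice $X$ is
\[
[X]=\sum_\lambda\,[K\otimes X:S^\lambda_K]\,\lambda\ \in\FF .
\]

The ring $\OO[L_j]$ is a product of local rings. Let $\epsilon_{i,j}$ be
the identity of the factor in which $L_j-i$ is not a unit, or $0$ if there
is none. Then $\sum_i\epsilon_{i,j}=1$. Given $N$, there is a single
polynomial $p\in\OO[z]$ with
\begin{equation}\label{poly}
\epsilon_{i,j}=p(L_j)\qquad(1\le j\le N).
\end{equation}
Indeed, choose a monic polynomial annihilating $L_1,\dots,L_N$, and let $p$
represent the corresponding idempotent in the quotient of $\OO[z]$ by it.
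The {\bf $i$-induction} of an $\HH_n$-lattice $X$ is the
$\HH_{n+1}$-lattice
\[
f_iX=X\otimes_{\HH_n}\epsilon_{i,n+1}\HH_{n+1}.
\]
The functor $f_i$ preserves surjections and projective lattices, and
$\bigoplus_if_i$ is ordinary induction. Frobenius reciprocity and Theorem
\ref{ss} give
\[
[f_iX]=f_i[X].
\]

A {\bf Young lattice} is an indecomposable summand of some $M^\mu$. The
next lemma is known (see \cite{M1}).

\begin{lemma}\label{Y}
\begin{description}
\item[{\rm(1)}] Up to isomorphism there is one Young lattice $Y^\mu$ for
each multipartition $\mu$, and
$[Y^\mu]\in\mu+\sum_{\lambda\triangleright\mu}\mathbb Z\lambda$.
\item[{\rm(2)}] Every indecomposable summand of $f_iY^\mu$ is a Young
lattice.
\item[{\rm(3)}] $Y^\mu$ is projective if and only if $D^\mu\ne0$.
\end{description}
\end{lemma}
\begin{pf}
(1) Let $Y^\mu$ be the indecomposable summand of $M^\mu$ whose character
involves $\mu$. By Theorem \ref{schur}(1) its character has the stated
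form, so the $Y^\mu$ are pairwise non-isomorphic. The isomorphism classes
of Young $\HH_n$-lattices correspond to the simple modules of the algebra
in Theorem \ref{schur}(2), that is, of its reduction modulo $t$. A cellular
algebra over a field has at most as many simple modules as cells
\cite[Theorem 3.4]{GL}. So there are no other Young lattices.

(2) Append a row of length one to $\mu^{(m)}$, and call the result $\mu^+$.
Then $m_{\mu^+}=m_\mu$, so $M^\mu$ induces to $m_\mu\HH_{n+1}=M^{\mu^+}$.

(3) If $D^\mu\ne0$, let $P^\mu$ be its projective cover over $\HH_n$. This
is a Young lattice, because $\HH_n=M^{(\emptyset,\dots,\emptyset,(1^n))}$.
The coefficient of $\lambda$ in $[P^\mu]$ is the rank of
$\Hom(P^\mu,S^\lambda_\OO)$, which is $[S^\lambda_\Bbbk:D^\mu]$. Theorem
\ref{cell} and (1) now give $P^\mu\cong Y^\mu$. Every indecomposable
projective lattice is such a $P^\mu$, and (3) follows.
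\end{pf}

The good node rule enters the proof through the following vectors, which
are triangular in the opposite direction.

\begin{lemma}\label{v}
Fix $i$. There are vectors
$v_\lambda\in\lambda+\sum_{\mu\triangleleft\lambda}\mathbb Z\mu$ such that,
if $\lambda$ has $k$ normal $i$-nodes,
\[
e_i^kv_\lambda=k!\,v_{\lambda^\circ},\qquad e_i^{k+1}v_\lambda=0 .
\]
\end{lemma}
\begin{pf}
Let the list of $\lambda$ have $s$ letters. Changing letters in all
possible ways, we obtain multipartitions which span a copy of
$(\mathbb Q\sA\oplus\mathbb Q\sR)^{\otimes s}$ in $\FF$. On it, $e_i$ acts
by the Leibniz rule, with $e_i\sR=\sA$ and $e_i\sA=0$. Define $v_\lambda$
by placing $\sR\otimes\sA-\sA\otimes\sR$ in the two positions of each
cancelled pair, and keeping the other letters of $\lambda$. Each term other
than $\lambda$ arises by moving nodes to lower rows. Since $e_i$ kills
$\sA$ and $\sR\otimes\sA-\sA\otimes\sR$, it acts only on the $k$
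uncancelled letters $\sR$. This gives both formulas.
\end{pf}

Comparing Lemmas \ref{Y}(1) and \ref{v}, we have
\begin{equation}\label{pair}
\langle[Y^\lambda],v_\lambda\rangle=1,\qquad
\langle[Y^\mu],v_\lambda\rangle=0\ \text{ unless }\mu\trianglelefteq\lambda .
\end{equation}

\section{The proof of the theorem}

We fix $i$, and write $f$, $e$, $\epsilon_j$ for $f_i$, $e_i$,
$\epsilon_{i,j}$. The {\bf depth} of an indecomposable $\HH_n$-lattice $Y$
is the largest $k$ such that $Y\mid f^kX$ for some lattice $X$. It is at
most $n$. Our first aim is the Green correspondence of Lemma \ref{green}.

For $0\le n<N=n+k$, let $B\subset\HH_N$ be the subalgebra generated by
$L_{n+1},\dots,L_N$ and $T_{n+1},\dots,T_{N-1}$. It commutes with $\HH_n$.
The idempotent $\epsilon=\epsilon_{n+1}\cdots\epsilon_N$ is a symmetric
polynomial in $L_{n+1},\dots,L_N$ by (\ref{poly}), so it is central in $B$
by (\ref{bern}). For an $\HH_n$-lattice $X$ we have
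$f^kX=X\otimes_{\HH_n}\epsilon\HH_N$.

The first lemma is Kato's theorem \cite{Ka}. We include a proof by the
familiar method of divided differences, valid in every characteristic.

\begin{lemma}\label{kato}
The algebra $\epsilon B$ has at most one simple module.
\end{lemma}
\begin{pf}
Renumber the generators as $L_1,\dots,L_k,T_1,\dots,T_{k-1}$. A simple
$\epsilon B$-module is a module for the affine Hecke algebra of rank $k$
over $\Bbbk$ on which each $L_j-i$ is nilpotent. We claim that any finite
dimensional module $V\ne0$ of this kind has dimension at least $k!$.

If a polynomial $g$ acts as zero on $V$, then so does $\partial_jg$.
Indeed, substituting $s_jg=g-(L_{j+1}-L_j)\partial_jg$ in (\ref{bern})
gives the identity of operators
\[
\partial_jg=T_j\cdot\partial_jg\cdot\theta,\qquad
\theta=(q-1)^{-1}L_{j+1}^{-1}(L_{j+1}-L_j),
\]
which we may iterate, and $\theta$ is nilpotent. Put $y=L_k-i$. Since
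$\partial_1\cdots\partial_{k-1}(y^{k-1})=1$, we get $Vy^{k-1}\ne0$. So the
quotients $Vy^a/Vy^{a+1}$, $0\le a<k$, are non-zero modules for the algebra
of rank $k-1$, and the claim follows by induction.

If $V$ is simple, it is generated by a common eigenvector of the $L_j$.
Hence it is a quotient of the $k!$-dimensional module induced from the
character $L_j\mapsto i$. By the claim it is equal to that module.
\end{pf}

Next comes the Mackey formula. Call a homomorphism of $\HH_n$-lattices
{\bf negligible} if it is zero or factors through $fW$ for some
$\HH_{n-1}$-lattice $W$. Sums of negligible maps are negligible.

\begin{lemma}\label{mackey}
Let $X$ be an $\HH_n$-lattice and $U$ an $\HH_{N-1}$-lattice, where $n<N$.
Every $\HH_n$-homomorphism $\psi:X\to fU$ is a sum of a negligible map and
of maps
\[
x\mapsto\phi(x)\otimes\epsilon_Nb\qquad(\phi\in\Hom_{\HH_n}(X,U),\ b\in B).
\]
\end{lemma}
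\begin{pf}
Put $w_j=T_{N-1}T_{N-2}\cdots T_j$ for $1\le j\le N$, with $w_N=1$. Moving
$L_N^a$ to the right by (\ref{bern}), we find
\begin{equation}\label{slide}
L_N^aw_j=w_jL_j^a+(\hat q-1)\sum_{l=j+1}^N\sum_{c=1}^a
\bigl(L_{l-1}^{a-c}\,T_{l-2}\cdots T_j\bigr)\,w_lL_l^c .
\end{equation}
The factors in brackets lie in $\HH_{N-1}$ and commute with $\HH_{j-1}$. By
(\ref{basis}), the $L_N^aw_j$ with $0\le a<m$ are a basis of $\HH_N$ as a
left $\HH_{N-1}$-module. By (\ref{slide}) the $w_jL_j^a$ with $0\le a<m$
span, so they too are a basis. For $j>n$ they lie in $B$. This settles the
case $n=0$, so let $n\ge1$. For $j\le n$ they are the products of $w_n$
with the elements of the corresponding basis of $\HH_n$ over $\HH_{n-1}$.
Hence, as an $\HH_n$-module,
\[
U\otimes_{\HH_{N-1}}\HH_N=\bigoplus_{j>n,\ a<m}U\otimes w_jL_j^a\ \oplus\
\sigma(U\otimes_{\HH_{n-1}}\HH_n),
\]
where $\sigma(u\otimes h)=u\otimes w_nh$ is an injective homomorphism, and
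each $U\otimes w_jL_j^a$ is a copy of $U$.

Decompose $\psi$ accordingly, and apply the projection
$\rho(u\otimes h)=u\otimes\epsilon_Nh$ onto $fU$. The copies of $U$
contribute maps of the required form. The remaining component factors
through $\rho\sigma$, so it suffices to prove the lemma for
$\psi=\rho\sigma$. By (\ref{poly}) and (\ref{slide}),
\[
\epsilon_Nw_n=w_n\epsilon_n+\sum_rh_rb_r,
\]
where $b_r\in B$, and $h_r\in\HH_{N-1}$ commutes with $\HH_{n-1}$.
Multiplying on the left by $\epsilon_N$, we obtain, for $h\in\HH_n$,
\[
\rho\sigma(u\otimes h)=\rho\sigma(u\otimes\epsilon_nh)
+\sum_ruh_rh\otimes\epsilon_Nb_r .
\]
The first term factors through $f(U|_{\HH_{n-1}})$. The others have the
required form, since $u\otimes h\mapsto uh_rh$ is a well defined
$\HH_n$-homomorphism to $U$.
\end{pf}

Recall that the indecomposable summands $Y$ of a lattice $V$, up to
isomorphism, correspond bijectively to the simple left $\End(V)$-modules.
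The module $\Sigma(Y)$ attached to $Y$ is $\Hom(Y,V)$ modulo the maps which
are not split injective. An endomorphism which factors through a lattice
$V'$ kills $\Sigma(Y)$ unless $Y\mid V'$. An idempotent acts non-trivially
on $\Sigma(Y)$ if and only if $Y$ is a summand of its image.

\begin{lemma}\label{green}
Let $Z,Z'$ be indecomposable $\HH_n$-lattices, and let $Y\mid f^kZ$ and
$Y'\mid f^kZ'$ be indecomposable of depth $k$. Then $Y\cong Y'$ if and only
if $Z\cong Z'$.
\end{lemma}
\begin{pf}
We may assume $k\ge1$. Put $X=Z\oplus Z'$ and $E=\End(f^kX)$. Let
$I\subset E$ be the ideal of maps which factor through a lattice of the
form $f^{k+1}W$. Letting $\phi\otimes b$ act by
$x\otimes h\mapsto\phi(x)\otimes bh$, we get an algebra homomorphism
\begin{equation}\label{onto}
\End(X)\otimes_\OO\epsilon B\longrightarrow E/I .
\end{equation}
It is surjective. Indeed, an element of $E$ has the form
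$x\otimes h\mapsto\psi(x)h$ for an $\HH_n$-homomorphism $\psi:X\to f^kX$.
By $k$ applications of Lemma \ref{mackey}, $\psi$ is a sum of a negligible
map $\psi_0$ and of maps $x\mapsto\phi(x)\otimes b$ with $\phi\in\End(X)$,
$b\in\epsilon B$. If $\psi_0$ factors through $fW$, then
$x\otimes h\mapsto\psi_0(x)h$ factors through $f^{k+1}W$.

As $Y$ has depth $k$, the ideal $I$ kills $\Sigma(Y)$. So $\Sigma(Y)$ is a
simple module for the left side of (\ref{onto}). Thus it is the tensor
product of a simple $\End(X)$-module and the unique simple
$\epsilon B$-module $C$ of Lemma \ref{kato}. The projection of $X$ onto $Z$
acts non-trivially on $\Sigma(Y)$, because $Y\mid f^kZ$. Hence
$\Sigma(Y)\cong\Sigma(Z)\otimes C$. In the same way
$\Sigma(Y')\cong\Sigma(Z')\otimes C$. Since (\ref{onto}) is surjective,
$\Sigma(Y)\cong\Sigma(Y')$ as $E$-modules if and only if
$\Sigma(Z)\cong\Sigma(Z')$.
\end{pf}

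\begin{lemma}\label{char}
If $Y$ is indecomposable of depth $k$, then $[Y]\in f^k\FF$.
\end{lemma}
\begin{pf}
We use downward induction on $k$, for lattices over a fixed $\HH_N$. Choose
an indecomposable $Z$ with $Y\mid f^kZ$. By Lemma \ref{green},
$f^kZ\cong Y^{\oplus c}\oplus Y'$, where $c\ge1$ and all indecomposable
summands of $Y'$ have depth greater than $k$. By induction
$[Y']\in f^{k+1}\FF$, so $c[Y]=f^k[Z]-[Y']\in f^k\FF$.
\end{pf}

We now come to the main step.

\begin{prop}\label{young}
If $\lambda$ has $k$ normal $i$-nodes, then $Y^\lambda$ has depth $k$, and
$Y^\lambda\mid f^kY^{\lambda^\circ}$.
\end{prop}
\begin{pf}
By Lemma \ref{v} and (\ref{pair}),
\[
\langle[f^kY^{\lambda^\circ}],v_\lambda\rangle
=\langle[Y^{\lambda^\circ}],e^kv_\lambda\rangle
=k!\,\langle[Y^{\lambda^\circ}],v_{\lambda^\circ}\rangle=k!\ne0 .
\]
So $f^kY^{\lambda^\circ}$ has an indecomposable summand whose character is
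not orthogonal to $v_\lambda$. Choose one. By Lemma \ref{Y}(2) it is a
Young lattice, say $Y^{\pi(\lambda)}$, and (\ref{pair}) gives
\[
\pi(\lambda)\trianglelefteq\lambda .
\]
Since $e^{k+1}v_\lambda=0$, the vector $v_\lambda$ is orthogonal to
$f^{k+1}\FF$. By Lemma \ref{char}, the depth of $Y^{\pi(\lambda)}$ is
therefore exactly $k$.

It follows that $\pi(\lambda)$ determines $k$. By Lemma \ref{green} it also
determines $\lambda^\circ$, and so it determines $\lambda$. Thus $\pi$ is a
permutation of the finite set of multipartitions of a given size. As
$\pi(\lambda)\trianglelefteq\lambda$ for all $\lambda$, it is the identity.
\end{pf}

\begin{thm}[Ariki]\label{main}
Over any field, for any non-zero parameters $q,u_1,\dots,u_m$ with $q\ne1$,
the module $D^\lambda$ is non-zero if and only if $\lambda$ is Kleshchev.
\end{thm}
\begin{pf}
Let $\mathcal D$ be the set of $\lambda$ with $D^\lambda\ne0$. By Lemma
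\ref{Y}(3), it is the set of $\lambda$ for which $Y^\lambda$ is projective.
We first show that, for every $i$,
\begin{equation}\label{closed}
\lambda\in\mathcal D\iff\lambda^\circ\in\mathcal D .
\end{equation}
Let $\lambda$ have $k$ normal $i$-nodes, so that
$Y^\lambda\mid f^kY^{\lambda^\circ}$. If $Y^{\lambda^\circ}$ is projective,
so is $Y^\lambda$. Conversely, let $Y^\lambda$ be projective, and choose a
projective lattice $Q$ mapping onto $Y^{\lambda^\circ}$. The composite
surjection $f^kQ\to f^kY^{\lambda^\circ}\to Y^\lambda$ splits, so
$Y^\lambda\mid f^kP$ for an indecomposable projective $P$. As $Y^\lambda$
has depth $k$, Lemma \ref{green} gives $Y^{\lambda^\circ}\cong P$. This
proves (\ref{closed}).

If $x$ is the good $i$-node of $\lambda$, then
$(\lambda\setminus x)^\circ=\lambda^\circ$. So (\ref{closed}) shows that
$\lambda\in\mathcal D$ if and only if $\lambda\setminus x\in\mathcal D$.
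Since $\mathcal D$ contains the empty multipartition, it contains all
Kleshchev multipartitions.

Finally, let $\lambda\in\mathcal D$ have size $n\ge1$. Then $Y^\lambda$ is
a summand of $\HH_n=\bigoplus_if_i\HH_{n-1}$, so it has positive depth for
some $i$. By Proposition \ref{young}, $\lambda$ has a normal $i$-node, and
hence a good node $x$. We have seen that $\lambda\setminus x\in\mathcal D$.
By induction on $n$ it is Kleshchev, and so is $\lambda$.
\end{pf}

The proof also shows how to recognize $D^\lambda$ from its restrictions
(compare \cite{Gro}\cite{A3}). For an $\HH_n$-module $D$, let $eD$ be the
$\HH_{n-1}$-module $D\epsilon_n$. For Kleshchev $\lambda$ and $\mu$,
Frobenius reciprocity identifies $[e^jD^\lambda:D^\mu]$ with the
multiplicity of $Y^\lambda$ as a summand of $f^jY^\mu$. By Proposition
\ref{young} and Lemma \ref{green}, the number $k$ of normal $i$-nodes of
$\lambda$ is then the largest $j$ with $e^jD^\lambda\ne0$, and every
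composition factor of $e^kD^\lambda$ is isomorphic to $D^{\lambda^\circ}$.

\end{document}
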